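\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Much Ado About Memory: The Optimal Latency of\\ Contention Resolution without a Global Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ players who wake up at adversarial times and must each transmit alone, once, on a shared collision channel. The players do not know $n$, have no common clock, and learn only whether their own transmissions succeed. The optimal latency was known for memoryless protocols, which decide independently in each slot whether to transmit. We determine it for all protocols. It is $\Theta(n\log n/\log\log n)$ in expectation and $\Theta(n\log^2 n/\log\log n)$ with high probability, so memory does not improve either objective. Memory does help when both are required. Among protocols with high-probability latency $n\log^{O(1)}n$, the optimal expected latency is $\Theta(n\log^2 n/(\log\log n)^3)$, a factor $\log\log n$ below the memoryless lower bound. Our lower bounds use an oblivious adversary, and our upper bounds hold against an adaptive one.
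\end{abstract}

\section{Introduction}

In contention resolution, several players need exclusive use of one resource for one time slot each. If two of them try in the same slot, both fail and must try again. Examples include devices on a wireless channel and clients of an overloaded server. Often a player cannot monitor the resource and shares no clock with the others. She knows only how long she has waited and when she has already tried. A protocol that uses only this information is called \emph{acknowledgement-based}. How long must she wait under the best such protocol?

The answer depends on what else the players know. Players who can listen to the channel achieve constant throughput, even without collision detection \citep{BKKP}. Without listening, \citet{DS} obtained latency $O(n)$ when the number of players $n$ is known. For unknown $n$ they gave a protocol with latency $O(n\log^2 n/\log\log n)$ with high probability, and a lower bound of order $n\log n/(\log\log n)^2$. Recent work also considers a global clock, which allows latency $n(\log\log n)^{1+o(1)}$ \citep{Cai}, and an adversarial scheduler \citep{Sched}.

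The work closest to ours is that of \citet{Cai} on \emph{memoryless} protocols without a global clock. In such a protocol a player transmits independently in each slot, with a probability that depends only on her age. They proved that the optimal latency in this class is $\Theta(n\log n/\log\log n)$ in expectation and $\Theta(n\log^2 n/\log\log n)$ with high probability. They also proved that no protocol in the class combines expected latency $o(n\log^2 n/(\log\log n)^2)$ with high-probability latency $n\log^{O(1)}n$. This leaves open the complexity of the problem itself. Even windowed backoff, which picks one random slot in each window \citep{BFHKL}, is not memoryless. To our knowledge, expected latency $O(n)$ had not been ruled out for general protocols.

Memory creates a specific difficulty. An adversary who keeps order $\log n$ transmissions in each slot can prevent all successes, as in the classical argument of \citet{KM}. A tight bound requires an adversary who uses only order $\log\log n$ transmissions per slot, and then many players succeed and leave. With memory, a player's transmissions can be arbitrarily correlated. The players who leave may be exactly those who were needed to block some later slot, so one success might set off a cascade.

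Our approach resembles the threshold search of the My Fair Bandit algorithm of \citet{BBLB}, which learns a max-min fair allocation under the collision model. That algorithm replaces optimization by a feasibility question with a threshold $\gamma$, namely whether a $\gamma$-matching exists, and raises $\gamma$ after each epoch that finds one. Our search is run by the adversary. A \emph{$\gamma$-jam} is a wake-up schedule that blocks $\gamma$ slots per player spent. If a protocol is too fast, every $\gamma$-jam leads to a $2\gamma$-jam, until the jam contradicts the protocol's guarantee.

Each step of the search uses the tension behind the lower bounds of \citet{DS} and \citet{Cai}: a fast protocol must transmit often, and players who transmit often are good jammers. Two further ingredients handle memory. The first is a coupling that controls the successes of any protocol by independent random thresholds. (\citet{GL} use a different Poisson domination for backoff protocols.) The second shows that a fast protocol must make many transmissions that follow a long silence, at many time scales. One success can remove such transmissions at only a few scales, which rules out cascades.

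In this work we obtain matching upper and lower bounds over all acknowledgement-based protocols for the expected latency, for the high-probability latency, and for the expected latency under a near-linear high-probability guarantee. The first two upper bounds were known. The three lower bounds and the third upper bound are new.

\subsection{Outline}

Section 2 defines the model. Section 3 describes the search and our protocol, and states the results. Section 4 proves the threshold coupling. Sections 5 and 6 analyze the two phases of an epoch of the search. Section 7 analyzes the protocol, and Section 8 concludes. The main theorem is proved in Section 9.

\section{Problem Formulation}

Time slots are indexed by the integers, and $\log$ is the natural logarithm. A transmission succeeds if it is the only one in its slot, and the successful player then leaves. Until she leaves, a player has seen only failures, so she can make all her random choices in advance.

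A \emph{protocol} is therefore an arbitrary probability distribution $\mu$ on sets of ages $A\subseteq\{1,2,\dots\}$. Each player draws her own $A$ independently. If she wakes up at time $b$, her \emph{plan} is $b+A$, and she transmits in the slots of her plan until she succeeds. Her \emph{latency} is her age at that time, or $\infty$ if she never succeeds. A protocol is memoryless if the events $\{a\in A\}$ are independent.

An \emph{oblivious} adversary fixes a schedule of wake-up times in advance. An \emph{adaptive} adversary may choose them based on all past transmissions. We number the players in order of wake-up and call the player under consideration the \emph{target}.

\begin{defn}
The failure probability and the expected latency of a protocol are
\[
F(n,L)=\sup\P(\text{latency of the target}>L),\qquad
\bar L(n)=\sup\E\{\text{latency of the target}\},
\]
where the suprema are over oblivious schedules with at most $n$ players and over targets.
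\end{defn}

Requiring exactly $n$ players does not change $F$, since spare players can be woken after the deadline. By averaging, for a random schedule chosen independently of the players' sets, the probability that it has at most $n$ players and delays the target beyond $L$ is at most $F(n,L)$. Markov's inequality gives $F(n,L)\le\bar L(n)/L$.

A slot is \emph{open} if at most one player transmits in it, and \emph{closed} otherwise. Every player leaves at the first open slot of her plan.

\begin{prop}\label{prop:mono}
Fix the plans of some players. A slot that is closed when only these players are present is also closed when other players are added.
\end{prop}
\begin{proof}
Suppose that the claim holds before slot $s$. An original player who transmitted at $s$ had all her earlier planned slots closed. They remain closed after the addition, so she still transmits at $s$. The claim follows by induction on $s$.
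\end{proof}

\begin{defn}
A \emph{Poisson schedule} wakes an independent $\mathrm{Poisson}(\lambda_b)$ number of players, called \emph{jammers}, at each time $b$. Only finitely many rates $\lambda_b$ are nonzero. Its \emph{cost} is $\sum_b\lambda_b$, the expected number of jammers.
\end{defn}

\section{The Search for a Jam}

Fix a constant $B\ge1$ and a large integer $N$, and write $\ell=\log N$. We study protocols that satisfy
\begin{equation}\label{eq:good}
F(n,fn)\le e^{-m}\quad\text{for all integers }n\in[\sqrt N,N],
\qquad\text{where }1\le f,m\le\ell^B .
\end{equation}
The protocol may depend on $N$, $f$ and $m$. Our goal is to show that $f$ is large.

\begin{defn}
A \emph{$\gamma$-jam of length $U$} is a Poisson schedule of cost at most $U/\gamma$ under which each slot of $[1,U]$ is open with probability at most $\ell^{-B-4}$.
\end{defn}

A jam with a very small $\gamma$ is easy to build, while a $100f$-jam of moderate length contradicts \eqref{eq:good}. We move from the first toward the second in epochs. The epochs are steps of the argument, and each produces one oblivious schedule. An epoch starts from a $\gamma$-jam and has two phases:
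\begin{enumerate}
\item \textbf{Probing Phase.} We place copies of the jam on random blocks of time. To escape them with probability $1-e^{-m}$, a player must transmit in many blocks. Section 5 deduces that many of her transmissions follow a long silence.
\item \textbf{Jamming Phase.} We wake jammers at a low constant rate and count only those transmissions. Section 6 shows that they close almost all slots. If $f$ is too small, this gives a $2\gamma$-jam of somewhat greater length.
\end{enumerate}

\begin{thm}[Main Theorem]\label{thm:main}
For every $B\ge1$ there are $c>0$ and $N_0$ such that every protocol that satisfies \eqref{eq:good} with $N\ge N_0$ has
\begin{equation}\label{eq:main1}
f\ge c\,\frac{m\log N}{\log\log N}.
\end{equation}
Moreover, for $n=\lceil N^{0.85}\rceil$,
\begin{equation}\label{eq:main2}
\bar L(n)\ge c\,\frac{n\,m\log N}{(\log\log N)^3}.
\end{equation}
\end{thm}

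The matching upper bounds come from Algorithm \ref{alg}. It is a windowed backoff protocol in the sense of \citet{BFHKL}, with a tunable number of transmissions for each doubling of the age.

\begin{algorithm}[H]
\caption{Block Backoff}\label{alg}
\textbf{Parameters:} a sequence with $m_0=1$, $m_{k+1}\in\{m_k,2m_k\}$ and $m_k=k^{O(1)}$ as $k\to\infty$.

\textbf{For each stage $k=0,1,2,\dots$}
\begin{enumerate}
\item Split the ages $[2^k,2^{k+1})$ into $m_k$ consecutive blocks of length $2^k/m_k$.
\item In each block, transmit in exactly one slot, chosen uniformly and independently. Leave upon success.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:upper}
Fix the parameters of Algorithm \ref{alg}. Let $\bar k=\lfloor\frac54\log_2n\rfloor$, $S=(\bar k+2)m_{\bar k}$ and $m_*=m_{\lfloor\log_2n\rfloor}$. There is a constant $C$ such that, for all large $n$ and every adaptive adversary with at most $n$ players, each player has expected latency at most $CnS/\log S$, and
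\begin{equation}\label{eq:tail}
\P\Big(\textnormal{latency}>C\,2^i\frac{nS}{\log S}\Big)\le2^{-m_*i^2/2}+e^{-\sqrt n}
\qquad\text{for all integers }1\le i\le\tfrac15\log_2n .
\end{equation}
\end{thm}

We say that a latency has \emph{optimal order} $\psi(n)$ if some protocol that does not depend on $n$ achieves $O(\psi(n))$ and none achieves $o(\psi(n))$.

\begin{cor}\label{cor}
Fix $\alpha,\beta>0$ and let $q(n)=\exp(-\alpha\log^\beta n)$. The following hold over all acknowledgement-based protocols, for both oblivious and adaptive adversaries.
\begin{enumerate}
\item The expected latency has optimal order $n\log n/\log\log n$.
\item The latency guaranteed with failure probability $q(n)$ has optimal order $n\log^{1+\beta}n/\log\log n$.
\item Among protocols that guarantee latency $n\log^{O(1)}n$ with failure probability $q(n)$, the expected latency has optimal order $n\log^{1+\beta}n/(\log\log n)^3$.
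\end{enumerate}
\end{cor}

The usual high-probability requirement $q(n)=n^{-\alpha}$ is the case $\beta=1$. Part 3 then shows that the impossibility result of \citet{Cai} for the combined objective does not extend to protocols with memory.

Since the protocol in Theorem \ref{thm:main} may depend on $N$, knowing that $n\in[\sqrt N,N]$ does not help. Neither do distinct identifiers from a set of size at least $N^3$. Indeed, suppose that \eqref{eq:good} holds for every assignment of distinct identifiers, with $2\le m\le\ell$. If each player draws her identifier uniformly, we obtain an anonymous protocol with failure probability at most $e^{-m}+1/N\le e^{-m/2}$, to which the theorem applies.

In Sections 4--6 we assume \eqref{eq:good}, and we assume that $N$ exceeds a constant that depends only on $B$.

\section{Poisson Schedules}

Under a Poisson schedule, the pairs $(b,A)$ of the jammers form a Poisson process $\Pi$ with finite intensity $\nu=\sum_b\lambda_b\,\delta_b\otimes\mu$. For a slot $s$ and a set of slots $H$, define
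\[
X(s,H)=\{(b,A):\ s\in b+A,\ \text{and }b+A\text{ contains no slot of }H\text{ before }s\}
\]
and the \emph{load} $w(s,H)=\nu(X(s,H))$. If $O$ is the set of open slots, exactly $\Pi(X(s,O))$ jammers transmit at $s$. This number need not be Poisson, because $O$ depends on $\Pi$. The next lemma shows that the dependence can only favor the adversary.

We use the inequality of \citet{Harris}: an increasing event and a decreasing event of finitely many independent real random variables are nonpositively correlated.

\begin{lem}[Threshold Coupling]\label{lem:couple}
For any protocol and Poisson schedule, $O$ can be coupled with i.i.d.\ random variables $\{\xi_s\}$ such that $\P(\xi_s\ge y)\le2e^{-y/2}$ for all $y\ge0$, and almost surely
\begin{equation}\label{eq:couple}
s\in O\quad\Longrightarrow\quad\xi_s\ge w(s,O).
\end{equation}
\end{lem}
\begin{proof}
Slots up to the first possible wake-up time are open and have load zero, so only later slots matter. Fix $s$ and a set $H$ such that $E=\{O\cap(-\infty,s)=H\}$ has positive probability. By induction over the slots, $E$ is the event that, for all $u<s$,
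\[
\Pi(X(u,H))\le1\ \text{ if }u\in H,\qquad\Pi(X(u,H))\ge2\ \text{ if }u\notin H .
\]
For $u\in H$, the sets $X(u,H)$ and $X(s,H)$ are disjoint, since plans in the first contain $u$ and plans in the second do not.

Condition on $\Pi$ outside $X(s,H)$. This decides all the constraints with $u\in H$. The sets $X(u,H)$ cut $X(s,H)$ into finitely many cells, whose counts are independent Poisson variables. The event $E$ is increasing in these counts and $\{\Pi(X(s,H))\le1\}$ is decreasing. Applying Harris's inequality and averaging gives
\[
p_s(H):=\P(s\in O\mid E)\le\pi(w(s,H)),\qquad\text{where }\pi(y)=(1+y)e^{-y}\le2e^{-y/2}.
\]
Now take i.i.d.\ variables with $\P(\xi_s\ge y)=\pi(y)$, so that $\pi(\xi_s)$ is uniform on $[0,1]$. Generate $O$ slot by slot, including $s$ if $\pi(\xi_s)\le p_s(O\cap(-\infty,s))$. This gives $O$ its correct law, and \eqref{eq:couple} holds since $\pi$ is strictly decreasing.
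\end{proof}

A player who is alone succeeds at age $\min A$. Hence \eqref{eq:good} with $n=\lceil\sqrt N\rceil$ implies
\begin{equation}\label{eq:first}
\P(\min A\le N^{0.6})\ge\tfrac12 .
\end{equation}
For integers $U\ge t\ge N^{0.6}$, let $\Sigma(t,\lambda,U)$ be the Poisson schedule with rate $40\ell$ on $(-2t,0]$ plus rate $\lambda$ on $(-t,U]$. It has three properties.
\begin{enumerate}
\item[(P1)] Its cost is at most $80\ell t+2\lambda U$.
\item[(P2)] For $s\in(-t,0]$ and every $H$, we have $w(s,H)\ge20\ell$. This follows from \eqref{eq:first} by counting only first transmissions.
\item[(P3)] For $s\in[1,U]$ and every $H$, counting only the jammers woken at rate $\lambda$ gives
\[
w(s,H)\ge\lambda\,\E\,\big|\{a\in A\cap[1,t]:\ s-a+a'\notin H\text{ for all }a'\in A\text{ with }a'<a\}\big| .
\]
The right side depends only on $H\cap(-t,s)$.
\end{enumerate}

Let $T=\lfloor N^{0.9}\rfloor$ and $Q=\ell^{B+3}$. We call $A$ \emph{sparse} if $|A\cap[1,T]|\le Q$.

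\begin{lem}[Few Transmissions]\label{lem:sparse}
The set $A$ is sparse with probability at least $1-1/\ell$.
\end{lem}
\begin{proof}
By Markov's inequality it suffices to show that $h=\E|A\cap[1,T]|$ is at most $\ell^{B+2}$. Suppose not. Let $n=\lceil1000\ell T\rceil$ and $U=\lceil fn\rceil$, and use the schedule $\Sigma(T,20\ell/h,U)$. By (P1) its cost is at most $0.08n+80n/\ell\le n/10$. So there are fewer than $n$ jammers with probability at least $0.9$.

With probability at least $1-2(T+U)N^{-10}$, we have $\xi_s<20\ell$ for all $s\in(-T,U]$. On this event, (P2) and \eqref{eq:couple} show that all slots of $(-T,0]$ are closed. By (P3) and induction, each slot of $[1,U]$ then has load at least $20\ell$ and is closed too. Add a target at time $0$. Proposition \ref{prop:mono} gives $F(n,fn)\ge0.8$, which contradicts \eqref{eq:good}.
\end{proof}

The next lemma supplies the start and the end of the search.

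\begin{lem}[Basic Jams]\label{lem:basic}\leavevmode
\begin{enumerate}
\item There is a $\frac1{80\ell}$-jam of length $\lceil N^{0.6}\rceil$.
\item If there is a $\gamma$-jam of length $U$, then there is one of length $kU$ for every integer $k\ge1$.
\item If there is a $\gamma$-jam of length at most $N^{0.8}$ with $1\le\gamma\le N^{0.01}$, then $F(n,\gamma n/20)\ge0.8$ for $n=\lceil N^{0.85}\rceil$.
\end{enumerate}
\end{lem}
\begin{proof}
For part 1, let $U=\lceil N^{0.6}\rceil$ and use rate $40\ell$ on $(-U,U]$. As in (P2), each slot of $[1,U]$ has load at least $20\ell$, so it is open with probability at most $2N^{-10}$. For part 2, superpose $k$ independent shifted copies of the jam and use Proposition \ref{prop:mono}.

For part 3, part 2 gives a $\gamma$-jam of some length $U'\in[\gamma n/20,\gamma n/10]$, and $U'\le T$. It has fewer than $n$ jammers with probability at least $0.9$. Add a target at time $0$. Given that her set is sparse, the jam leaves one of her planned slots in $[1,U']$ open with probability at most $Q\ell^{-B-4}=1/\ell$. By Lemma \ref{lem:sparse}, $F(n,\gamma n/20)\ge0.9-2/\ell\ge0.8$.
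\end{proof}

\section{Probing Phase}

This section and the next analyze one epoch. Its input is an integer $j\ge1$, a number $\delta$, and a $(100f/r)$-jam of length $U$, where
\begin{equation}\label{eq:epoch}
r=2^j\le\ell^{B+2},\qquad\ell^{-1/2}\le\delta\le\tfrac1{10},\qquad N^{0.6}\le U\le N^{0.8-\delta}.
\end{equation}
The ratio $r$ measures how far the jam is from contradicting \eqref{eq:good}. The number $\delta$ limits the range of time scales that the epoch may use. Define
\[
M=\lceil2m\rceil,\qquad K=\Big\lfloor\frac{\delta\ell}{2\log(2r)}\Big\rfloor,\qquad
W_i=MU(2r)^i,\qquad V_i=\frac{W_i}{rM},\qquad g=\Big\lfloor\frac m{8\log r}\Big\rfloor+1 .
\]
Since $\delta\ell\ge\sqrt\ell$, the number $N^{\delta/2}$ exceeds any fixed power of $\ell$, and
\begin{equation}\label{eq:K}
K\ge\frac{\delta\ell}{4\log(2r)},\qquad W_K\le MUN^{\delta/2}\le\tfrac12UN^\delta\le T .
\end{equation}

\begin{defn}
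For $1\le i\le K$, \emph{window $i$} is the set of ages $(W_{i-1},W_i]$. An age $a\in A$ in window $i$ is \emph{fresh} if $A$ has no element in $(a-V_i/Q,\,a)$.
\end{defn}

\begin{lem}[Fresh Transmissions]\label{lem:fresh}
For each $1\le i\le K$, with probability at least $\frac13$ the set $A$ is sparse and has at least $g$ fresh ages in window $i$.
\end{lem}
\begin{proof}
Split $[1,W_i]$ into $rM$ blocks of length $V_i$. The first $M$ blocks cover $[1,2W_{i-1}]$, and we call the others \emph{late}. Since $M\ge2$, the $M$-th block and all the late blocks lie in window $i$.

Select the first $M$ blocks, and select each late block independently with probability $1/r$. The length $V_i=2U(2r)^{i-1}$ is a multiple of $U$, so by Lemma \ref{lem:basic} we can place an independent shifted $(100f/r)$-jam on each selected block. Add a target at time $0$. Let $n=\lfloor W_i/f\rfloor$, so that $n\in[\sqrt N,N]$ and $fn\le W_i\le2fn$.

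Let $E$ be the event that the target's set is sparse and meets at most $m/(4\log r)$ late blocks. Fix such a set. All the blocks that it meets are selected with probability at least $r^{-m/(4\log r)}=e^{-m/4}$. Condition on this as well. The expected number of selected blocks is then at most $M+m/(4\log r)+M\le3M$, so the expected number of jammers is at most
\[
3M\cdot\frac{rV_i}{100f}=\frac{3W_i}{100f}\le0.06n .
\]
Therefore
\[
e^{-m}\ge F(n,fn)\underset{(a)}{\ge}\P(E)\,e^{-m/4}\big(1-0.06-Q\ell^{-B-4}\big)\ge0.9\,e^{-m/4}\,\P(E),
\]
where (a) uses Markov's inequality for the number of jammers, a union bound over the target's planned slots in $[1,W_i]$, and Proposition \ref{prop:mono}. Since $m\ge1$, we get $\P(E)\le e^{-3/4}/0.9<0.53$. By Lemma \ref{lem:sparse}, with probability at least $\frac13$ the set $A$ is sparse and meets more than $m/(4\log r)$ late blocks.

Take such a set, and start from one of its elements in a late block. Move to the preceding element of $A$ as long as there is one at distance less than $V_i/Q$. There are fewer than $Q$ moves, so we stop at a fresh age in the same block or the preceding one. Each fresh age is reached from at most two blocks. Hence window $i$ has more than $m/(8\log r)$ fresh ages, and so at least $g$.
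\end{proof}

\section{Jamming Phase}

We now build a new jam from the fresh transmissions. An open slot $u$ can prevent a fresh transmission from window $i$ at slot $s$ only if $s-u$ is within a polylogarithmic factor of $W_i$. Removing half of the load at $s$ therefore takes many open slots. We show that the slots with a large threshold $\xi_u$ are too rare to do this anywhere, and so no other slot ever opens.

\begin{lem}[Raising the Threshold]\label{lem:raise}
There is $c_1=c_1(B)>0$ with the following property. If \eqref{eq:epoch} holds and there is a $(100f/r)$-jam of length $U$, then there is a $\gamma'$-jam of length $U'=\lfloor UN^\delta\rfloor$, where
\[
\gamma'=c_1\frac{\delta^2m\ell}{j^2\log\ell}.
\]
\end{lem}
\begin{proof}
If $A$ is sparse and has at least $g$ fresh ages in window $i$, \emph{mark} the first $g$ of them. By Lemma \ref{lem:fresh}, the expected number of marked ages is at least $gK/3$. For $d\ge1$ let
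\[
\kappa(d)=\E\,\big|\{a\text{ marked}:\ a-d\in A\}\big| .
\]
Let $G=rMQ$, so that $2r\le G\le\ell^{3B+6}$. If $a$ is marked in window $i$ and $a-d\in A$, then $W_i/G=V_i/Q\le d<W_i$. For a given $d$, this holds for at most $1+\log G/\log(2r)\le\omega$ windows, where $\omega=2\log G/\log(2r)$. Also, a marked age has at most $Q$ predecessors in $A$. Together with \eqref{eq:K}, this gives
\begin{equation}\label{eq:kernel}
\max_d\kappa(d)\le g\omega,\qquad\sum_d\kappa(d)\le gKQ,\qquad
\frac K\omega\ge\frac{\delta\ell}{8(3B+6)\log\ell}.
\end{equation}

We use the schedule $\Sigma(t,\lambda,U')$ with
\[
t=W_K,\qquad\theta=\frac{400(3B+6)\log\ell}{\delta},\qquad\lambda=\frac{6\theta}{gK}.
\]
In the coupling of Lemma \ref{lem:couple}, let $R=\{s\in[1,U']:\xi_s\ge\theta\}$. Slots belong to $R$ independently, each with probability at most $p=2e^{-\theta/2}$. Define
\[
Y_s=\sum_{d\ge1}\kappa(d)\,\one\{s-d\in R\}.
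\]
This is a sum of independent variables in $[0,g\omega]$, with mean at most $gKQp$. Hence
\[
\P\Big(Y_s\ge\frac{gK}6\Big)\underset{(a)}{\le}(6eQp)^{K/(6\omega)}
\underset{(b)}{\le}\exp\Big(-\frac{\theta K}{24\omega}\Big)\underset{(c)}{\le}N^{-2}.
\]
Here (a) is the Chernoff bound $\P(Y\ge y)\le(e\,\E Y/y)^{y/v}$ for sums of independent variables in $[0,v]$, (b) uses $12eQ\le e^{\theta/4}$, and (c) uses \eqref{eq:kernel}.

Consider the event that $Y_s<gK/6$ for all $s\in[1,U']$ and $\xi_s<20\ell$ for all $s\in(-t,0]$. It has probability at least $1-1/N$. We claim that on this event $O\cap(-t,U']\subseteq R$. No slot of $(-t,0]$ is open, by (P2) and \eqref{eq:couple}. Let $s\in[1,U']$ and suppose that $O\cap(-t,s)\subseteq R$. Keeping only the marked ages in (P3), and taking a union bound over their predecessors, we obtain
\[
w(s,O)\ge\lambda\Big(\frac{gK}3-Y_s\Big)>\frac{\lambda gK}6=\theta .
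\]
If $s$ is open, \eqref{eq:couple} now gives $s\in R$, and the claim follows by induction. Each slot of $[1,U']$ is therefore open with probability at most $p+1/N\le\ell^{-B-4}$.

It remains to bound the cost. By \eqref{eq:K} we have $t/U'\le2MN^{-\delta/2}$, while $M$ and $1/\lambda$ are bounded by fixed powers of $\ell$. So $80\ell t\le\lambda U'$, and by (P1) the cost is at most $3\lambda U'$. Finally, $g\ge m/(8j)$ and $K\ge\delta\ell/(8j)$ give
\[
\frac1{3\lambda}=\frac{gK}{18\theta}\ge c_1\frac{\delta^2m\ell}{j^2\log\ell}.\qedhere
\]
\end{proof}

\section{Analysis of Block Backoff}

In this section the players follow Algorithm \ref{alg}, the adversary is adaptive, and constants may depend on the sequence $\{m_k\}$. A slot is \emph{busy} if some player transmits in it. If the target wakes at time $b$, let $Z_k$ be the number of busy slots in $b+[2^k,2^{k+1})$. If she never wakes, her latency and all $Z_k$ are zero.

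Block lengths never decrease. Any $2^k$ consecutive slots therefore meet at most $km_k$ blocks of a given player from stages before $k$, and at most $m_k+1$ of her other blocks. Hence these slots contain at most $n(k+2)m_k$ transmissions in total, and
\begin{equation}\label{eq:crude}
Z_k\le n(k+2)m_k .
\end{equation}
The next lemma gains a logarithmic factor. Its idea, used for memoryless protocols by \citet{DS} and \citet{Cai}, is that a busy slot either uses many transmissions or has a fair chance of removing a player.

\begin{lem}[Busy Slots]\label{lem:busy}
There is a constant $C_1\ge1$ such that, for large $n$ and all $k\le\bar k$,
\[
\P(Z_k>C_1nS/\log S)\le2e^{-n^{2/3}}.
\]
\end{lem}
\begin{proof}
Given the wake-ups and transmissions before slot $s$, the players transmit at $s$ independently. Each does so with probability at most $\frac12$, unless $s$ is the last slot of a block in which she has not yet transmitted. In that case she transmits surely, and we call the transmission \emph{forced}. Let $x_s$ be the sum of the transmission probabilities, and define
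\[
J_s=\one\{\text{forced transmission at }s\}+\sqrt S\,\one\{\text{success at }s\}
+2\cdot\one\{\text{at least }\tfrac18\log S\text{ transmissions at }s\}.
\]
Given the past, the probability that $s$ is busy is at most the expectation of $J_s$. This is clear if a transmission is forced. Otherwise there are two cases. If $x_s\le\frac14\log S$, the success probability is at least $x_se^{-2x_s}\ge x_s/\sqrt S$, while $s$ is busy with probability at most $x_s$. If $x_s>\frac14\log S$, Chebyshev's inequality shows that the last event in $J_s$ has probability at least $1-4/x_s\ge\frac12$.

Now sum over the $2^k\le n^{5/4}$ slots of the target's stage $k$. Since $S=\log^{O(1)}n$, the Azuma--Hoeffding inequality gives
\[
\P\Big(Z_k>n+\sum_sJ_s\Big)\le\exp\Big(-\frac{2n^2}{n^{5/4}(\sqrt S+4)^2}\Big)\le e^{-n^{2/3}}.
\]
These slots contain at most $n$ successes and at most $nS$ transmissions. Thus $\sum_sJ_s\le D+n\sqrt S+16nS/\log S$, where $D$ counts the blocks, over all $n$ players' sets, whose last slot was chosen. The variable $D$ is a sum of independent indicators with mean $\sigma n$, where $\sigma=\sum_km_k^22^{-k}<\infty$. Hence $\E e^D\le e^{2\sigma n}$ and $\P(D>(2\sigma+1)n)\le e^{-n}$, which proves the lemma.
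\end{proof}

\begin{lem}[Failure Probability]\label{lem:fail}
For all $k_1\le k_2$ and positive numbers $z_k$,
\[
\P\big(\textnormal{latency}\ge2^{k_2+1}\text{ and }Z_k\le z_k\text{ for }k_1\le k\le k_2\big)
\le\prod_{k=k_1}^{k_2}\Big(\frac{ez_k}{2^k}\Big)^{m_k}.
\]
\end{lem}
\begin{proof}
Consider a block of the target in stage $k$. Condition on the randomness of the adversary and the other players, and on the target's choices in earlier blocks. Suppose that she is still present. Run the block with the target silent, and let $s_1<s_2<\cdots$ be its slots in which others transmit. In the real run, the others behave identically up to and including the slot that the target picks. So she fails exactly when she picks some $s_\rho$. We call $\rho$ the \emph{rank} of the failure, and note that the block then has at least $\rho$ busy slots.

Her choice is uniform over $2^k/m_k$ slots, so under this conditioning
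\[
\E\big\{\one\{\text{failure}\}\,e^{-\rho m_k/z_k}\big\}\le\frac{m_k}{2^k}\sum_{\rho\ge1}e^{-\rho m_k/z_k}\le\frac{z_k}{2^k}.
\]
The product of these variables over all blocks of stages $k_1,\dots,k_2$ therefore has expectation at most $\prod_k(z_k/2^k)^{m_k}$. On the event in the lemma, the ranks in stage $k$ sum to at most $z_k$, so the product is at least $\prod_ke^{-m_k}$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $z=C_1nS/\log S$, and let $k_0$ be the least integer with $2^{k_0}\ge ez$. Then $\log_2n\le k_0\le\log_2n+O(\log\log n)$. For $1\le i\le\bar k-k_0$, Lemmas \ref{lem:busy} and \ref{lem:fail} with $z_k=z$ give
\begin{equation}\label{eq:stages}
\P(\text{latency}\ge2^{k_0+i+1})\le\prod_{u=1}^i2^{-um_*}+2\bar ke^{-n^{2/3}}\le2^{-m_*i^2/2}+e^{-\sqrt n}.
\end{equation}
This proves \eqref{eq:tail}. The expected latency is at most
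\[
2^{k_0+2}+\sum_{k>k_0}2^{k+2}\,\P(\text{latency}\ge2^{k+1}).
\]
By \eqref{eq:stages}, the terms with $k\le\bar k$ sum to $O(z)$. For large $n$ and $k\ge\bar k-9$ we have $en(k+2)m_k/2^k\le2^{-k/6}$. For $k>\bar k$, apply Lemma \ref{lem:fail} to stages $k-9,\dots,k$ with the bounds \eqref{eq:crude}. This gives $\P(\text{latency}\ge2^{k+1})\le2^{-10(k-9)/6}$, so the remaining terms sum to $O(1)$.
\end{proof}

\section{Conclusions and Future Work}

We determined the optimal order of latency for acknowledgement-based contention resolution without a global clock, with no restriction on how players use their memory. Memoryless protocols are optimal for the expected latency and for the high-probability latency separately. For the combined objective, memory gains a factor $\log\log n$. The gain comes from the term $i^2$ in \eqref{eq:tail}. A player who is certain to transmit in each block benefits fully from the emptying channel, whereas a memoryless player may stay silent by chance.

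Our constants are far from sharp, and Theorem \ref{thm:main} covers only failure probabilities down to $\exp(-\log^{O(1)}n)$. Another open direction is to let players choose among several channels, like the arms of a multi-player bandit. Our proof does not cover that case, since jammers could leave through a channel that the protocol rarely uses.

\section{Proof of Theorem 1}

Let $\gamma_j=100f/2^j$ and $j_0=\lceil\log_2(8000f\ell)\rceil$. Then $2^{j_0}\le\ell^{B+2}$ and $\gamma_{j_0}\le1/(80\ell)$. By Lemma \ref{lem:basic}, there is a $\gamma_{j_0}$-jam of length $U_{j_0}=\lceil N^{0.6}\rceil$.

To prove \eqref{eq:main1}, suppose that
\begin{equation}\label{eq:contra}
f\le\varepsilon\frac{m\ell}{\log\ell},\qquad\text{where }\varepsilon=\frac{c_1}{10^4}\min_{j\ge1}\frac{2^{j-1}}{j^6}>0 .
\end{equation}
We run the epochs $j=j_0,j_0-1,\dots,1$, with $\delta_j=1/(10j^2)$ and $U_{j-1}=\lfloor U_jN^{\delta_j}\rfloor$. Since $j_0=O(\log\ell)$ and $\sum_j\delta_j<0.17$, condition \eqref{eq:epoch} holds in every epoch. Given a $\gamma_j$-jam of length $U_j$, Lemma \ref{lem:raise} gives a $\gamma'$-jam of length $U_{j-1}$ with
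\[
\gamma'=\frac{c_1m\ell}{100j^6\log\ell}\underset{(a)}{\ge}\frac{100f}{2^{j-1}}=\gamma_{j-1},
\]
where (a) uses \eqref{eq:contra}. The last epoch therefore gives a $100f$-jam of length $U_0\le N^{0.8}$. Part 3 of Lemma \ref{lem:basic} then gives $F(n,fn)\ge F(n,5fn)\ge0.8>e^{-m}$ for $n=\lceil N^{0.85}\rceil$. This contradicts \eqref{eq:good} and proves \eqref{eq:main1}.

To prove \eqref{eq:main2}, drop assumption \eqref{eq:contra} and run a single epoch with $j=j_0$ and $\delta=\frac1{10}$. It gives a $\gamma$-jam of length at most $N^{0.8}$, where $\gamma=c_1m\ell/(100j_0^2\log\ell)$ lies in $[1,N^{0.01}]$. By part 3 of Lemma \ref{lem:basic} and $j_0=O(\log\ell)$,
\[
\bar L(n)\ge0.8\cdot\frac{\gamma n}{20}\ge c\,\frac{nm\ell}{(\log\ell)^3}
\]
for a suitable $c=c(B)\le\varepsilon$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We begin with the lower bounds. For part 1, suppose that $\bar L(n)\le\eta\,n\log n/\log\log n$ for all large $n$. By Markov's inequality, \eqref{eq:good} holds for large $N$ with $B=2$, $m=1$ and $f=e\eta\ell/\log\ell$. Then \eqref{eq:main1} gives $\eta\ge c/e$.

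For parts 2 and 3, let $m=\alpha(\ell/2)^\beta$, so that $q(n)\le e^{-m}$ for $n\ge\sqrt N$. A guaranteed latency of $\eta\,n\log^{1+\beta}n/\log\log n$ gives \eqref{eq:good} with $B=\beta+2$ and $f=\eta\ell^{1+\beta}/\log\ell$. Then \eqref{eq:main1} gives $\eta\ge c\alpha2^{-\beta}$. A guaranteed latency of $n\log^{O(1)}n$ gives \eqref{eq:good} with $f=\ell^B$ for a large enough constant $B$. Then \eqref{eq:main2} gives $\bar L(n)=\Omega(n\log^{1+\beta}n/(\log\log n)^3)$, since every large $n$ equals $\lceil N^{0.85}\rceil$ for some $N$.

The upper bounds follow from Theorem \ref{thm:upper}, in which $\log S=\Theta(\log\log n)$. For part 1, take $m_k=1$. For part 2, take $m_k=\Theta(k^\beta)$ and let $i$ be a large constant in \eqref{eq:tail}. For part 3, take $m_k=\Theta(k^\beta/\log^2k)$, which gives the stated expected latency. With $i=\lceil C'\log\log n\rceil$ for a large constant $C'$, \eqref{eq:tail} then gives latency $n\log^{O(1)}n$ with failure probability at most $q(n)$.
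\end{proof}

\end{document}
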